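# Welfare Maximization in Data Exchange via Price Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the main theorem of Bhaskara, Gollapudi, Im, Kollias, Munagala, and Sankar on utility-balanced data exchange. The theorem gives an $O(\log n)$ approximation to social welfare for cross-monotonic sharing, and a $1+\epsilon$ approximation for symmetric weighted utilities. Our proof rests on one observation: for any prices on the balance constraints, one of $n$ explicit threshold solutions has Lagrangian value at least $OPT/(2H_n)$, because price differences cancel around cycles. The algorithms guess no optimal values, and the logarithmic ratio is independent of $\epsilon$. One further step makes the balance exact.

## 1 Introduction

Organizations that cannot sell their data may still trade it, provided each gets back as much as it gives. Bhaskara et al. [4] model this by a clearinghouse that assigns each agent a random set of donors, so that every agent receives and contributes the same expected utility. They show that maximizing welfare under this constraint is NP-hard, and their main theorem gives approximation algorithms for it. The proof involves several layers of guessing, pruning, and bucketing. This paper asks:

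> Can the balance constraint itself do the work of these layers?

### 1.1 Model and Results

We use the model of [4], recalled in Section 2. In a balanced solution, utility flows along cycles of at most $n$ agents. This fact replaces the pruning and the search for the right scale.

1. In Section 3 we prove both parts of the main theorem of [4] from first principles. The logarithmic ratio is $4H_n$ for every $\epsilon$, where $H_n=\sum_{k=1}^n 1/k$.
2. In Section 4 we give two supplements, neither of which is needed for the main theorem. The output can be made exactly balanced. Alternatively, it can be made to compete with the best approximately balanced solution.

### 1.2 Related Work

**Data Exchange.** The closest work is [4], which contains the only earlier proof of the theorem that we know. From it we take the plan of relaxing balance and averaging the answers of an oracle, inequality (1) below, and the view of the symmetric weighted case as a knapsack problem. Akrami et al. [3], Song et al. [12], and Akrami and Ray Chaudhury [2] study core stability in related models. Our sweep in Section 4.1 implements an idea used in [2, 3]: cross-monotonic shares can be lowered by withholding data. In [2], as here, the targets form a circulation.

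**Price Updates.** Our outer loop is the dual subgradient method with primal averaging [9], analyzed by the quadratic potential of the drift-plus-penalty method [10]. Scaling each step to the oracle's answer is in the spirit of Garg and Könemann [5].

**Thresholds and Trimming.** Losing a harmonic factor to a single threshold is familiar from uniform pricing [6]. Trimming a list of partial solutions is a standard technique originating with Ibarra and Kim [7]; see also [13]. We prove everything we need about these methods.

## 2 The Problem and the Main Theorem

There is a set $X$ of $n$ agents.

### 2.1 Utilities and Sharing Rules

Agent $i$ has a monotone utility $u_i(S)\in[0,1]$ for the data of $S\subseteq X\setminus\{i\}$, with $u_i(\emptyset)=0$. This is split into shares $h_{ij}(S)$ with $\sum_{j\in S}h_{ij}(S)=u_i(S)$. We assume the shares are *cross-monotonic*: $h_{ij}(R)\ge h_{ij}(S)$ whenever $j\in R\subseteq S$. There are two main examples.

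- **Shapley value with submodular utilities.** Here $h_{ij}(S)$ is the expected marginal utility of $j$ in a random ordering of $S$. Deleting other agents from the ordering can only raise this marginal, so the rule is cross-monotonic [8].
- **Symmetric weighted utilities with proportional sharing.** There are sizes $s_{ij}\ge0$ and concave non-decreasing functions $f_i$ with $f_i(0)=0$. Let $D_i(S)=\sum_{j\in S}s_{ij}$ and $g_i(z)=f_i(z)/z$. Then $u_i(S)=f_i(D_i(S))$ and $h_{ij}(S)=s_{ij}\,g_i(D_i(S))$, with zero shares if $D_i(S)=0$. This rule is cross-monotonic because $g_i$ is non-increasing.

For all $S,B\subseteq X\setminus\{i\}$, cross-monotonicity and monotonicity give

$$\sum_{j\in S\cap B}h_{ij}(S)\le\sum_{j\in S\cap B}h_{ij}(S\cap B)=u_i(S\cap B)\le u_i(B).\tag{1}$$

Taking $B=S\setminus\{j\}$ shows that $h_{ij}(S)\ge u_i(S)-u_i(S\setminus\{j\})\ge0$.

### 2.2 Utility Flow and Balance

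A *solution* $x$ gives each agent $i$ a probability distribution $\{x_{iS}\}$ on subsets of $X\setminus\{i\}$. It is *deterministic* if each distribution is a point mass. Define the flow on the arc $j\to i$, the social welfare, and the imbalance of agent $i$ by

$$F_{ij}(x)=\sum_{S\ni j}x_{iS}h_{ij}(S),\qquad W(x)=\sum_{i\ne j}F_{ij}(x),\qquad b_i(x)=\sum_{j\ne i}\big(F_{ij}(x)-F_{ji}(x)\big).$$

All three are linear in $x$. The solution is *balanced* if $b(x)=0$, and *$\epsilon$-balanced* if $|b_i(x)|\le\epsilon$ for all $i$.

Let $\|\cdot\|$ be the Euclidean norm. Utilities are at most $1$, and $b(x)=\sum_{i\ne j}F_{ij}(x)(\mathbf e_i-\mathbf e_j)$ with $F_{ij}(x)\ge0$. Hence

$$W(x)\le n,\qquad \|b(x)\|\le\sqrt2\,W(x).\tag{2}$$

### 2.3 Approximating Social Welfare

Let $OPT$ be the largest welfare of a balanced solution. As in [4], a subroutine MLSub returns $u_i(S)$ and its shares for given $i$ and $S$, and a polynomial time algorithm may call it polynomially many times. The following is Theorem 6 of the arXiv version of [4], with an explicit constant.

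**Theorem 1** (Proved in Section 3). *For every $\epsilon\in(0,1)$, we can compute, in time polynomial in the input size and $1/\epsilon$, an $\epsilon$-balanced solution whose welfare is at least:*

- *$OPT/(4H_n)$, for monotone utilities with any cross-monotonic sharing rule, in particular for submodular utilities with the Shapley value;*
- *$OPT/(1+\epsilon)$, for symmetric weighted utilities with proportional sharing.*

### 2.4 Comparison to the Original Proof

The proof in [4] guesses the optimal welfare and tests each guess by multiplicative weights [11], using a regret bound. Its logarithmic oracle approximates $\max_S\sum_{j\in S}Q_{ij}h_{ij}(S)$ for one agent and *arbitrary* weights $Q_{ij}$. To confine these weights to a bounded range, it lower bounds the relaxed optimum, removes donors of small utility, guesses the oracle's optimum, and removes donors of small weighted utility. Bucketing what remains gives the ratio $O(\log(n/\epsilon))$, which is $O(\log n)$ when $1/\epsilon$ is polynomial in $n$.

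For the first part of Theorem 1, we never approximate this per-agent problem. It suffices to compete with $OPT$, for all agents together, and for weights of the form $1+p_i-p_j$. Such weights average to $1$ on every cycle, so the fixed thresholds $\frac12,1,\dots,\frac n2$ work for every instance and every price vector.

## 3 Welfare Maximization via Prices: Proof of Theorem 1

We reduce the theorem to an oracle problem in Sections 3.1 and 3.2, and give the two oracles in Sections 3.3 and 3.4.

### 3.1 Price Update Algorithm

Given prices $p\in\mathbb R^n$, assign the arc $j\to i$ the weight $q_{ij}=1+p_i-p_j$, and let

$$L_p(x)=\sum_{i\ne j}q_{ij}F_{ij}(x)=W(x)+p\cdot b(x).$$

An *$\alpha$-oracle* takes $p$ and returns a deterministic solution $y$, not necessarily balanced, with $L_p(y)\ge OPT/\alpha$.

**Algorithm 1** (parameters $\delta,\gamma\in(0,1]$).

1. Set $p^1=0$ and $T=\lceil4/(\delta\gamma^2)\rceil$.
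2. For $t=1,\dots,T$, let $y^t$ be the oracle's answer to $p^t$. If $W(y^t)=0$, stop and return the empty solution. Otherwise set $\eta_t=\delta/W(y^t)$ and $p^{t+1}=p^t-\eta_t\,b(y^t)$.
3. Return $x=\frac1Z\sum_t\eta_ty^t$, where $Z=\sum_t\eta_t$.

Each price vector is a sum of at most $T$ vectors computed directly from outputs of MLSub. So all bit lengths are polynomial in $T$ and the input size.

### 3.2 Analysis

**Lemma 2.** *With an $\alpha$-oracle, Algorithm 1 returns a solution $x$ with $W(x)\ge\frac{OPT}{(1+\delta)\alpha}$ and $\|b(x)\|\le\gamma W(x)$.*

*Proof.* If $W(y^t)=0$ for some $t$, then $L_{p^t}(y^t)=0$. Hence $OPT=0$ and the empty solution suffices.

Otherwise, the oracle guarantees $-p^t\cdot b(y^t)\le W(y^t)-OPT/\alpha$. Using (2) and $\eta_tW(y^t)=\delta$, we get

$$\|p^{t+1}\|^2-\|p^t\|^2=-2\eta_t\,p^t\cdot b(y^t)+\eta_t^2\|b(y^t)\|^2\le2\eta_t\Big((1+\delta)W(y^t)-\frac{OPT}{\alpha}\Big).$$

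Sum over $t$. Since $p^{T+1}=-Z\,b(x)$,

$$\frac Z2\,\|b(x)\|^2\le(1+\delta)W(x)-\frac{OPT}{\alpha}.$$

The left side is non-negative, which gives the welfare bound. The right side is at most $2W(x)$, and $ZW(x)=\delta T$. Therefore $\|b(x)\|^2\le4W(x)^2/(\delta T)\le\gamma^2W(x)^2$. ∎

### 3.3 Threshold Oracle for Cross-monotonic Sharing

For $k=1,\dots,n$, let $E_k$ be the set of arcs of weight at least $k/2$. Let $z^k$ be the deterministic solution that sends data along exactly these arcs. The oracle returns the $z^k$ with the largest value of $L_p$. This takes $n^2$ calls to MLSub.

**Lemma 3.** *This is a $2H_n$-oracle.*

*Proof.* We first show that every simple directed cycle $C$ satisfies

$$\sum_{k=1}^n|C\cap E_k|\ge|C|.\tag{3}$$

If some arc of $C$ lies in all $n$ sets, this holds because $|C|\le n$. Otherwise each arc $e\in C$ lies in $\max(0,\lfloor2q_e\rfloor)\ge2q_e-1$ of the sets. The prices cancel around $C$, so $\sum_{e\in C}q_e=|C|$, and (3) follows.

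Let $F^*$ be the flow of an optimal balanced solution, and let $F^*(E_k)$ be its total on $E_k$. As a circulation, $F^*$ is a non-negative combination of simple directed cycles (repeatedly subtract a cycle in its support). Taking the same combination of the inequalities (3) gives the first step in

$$OPT\le\sum_{k=1}^nF^*(E_k)\le\sum_{k=1}^nW(z^k)\le\sum_{k=1}^n\frac2k\,L_p(z^k)\le2H_n\max_kL_p(z^k).$$

For the second step, apply (1) with $B=\{j\ne i:q_{ij}\ge k/2\}$, average over the set $S$ that $i$ receives in the optimal solution, and sum over $i$. The third step holds because $z^k$ uses only arcs of weight at least $k/2$. ∎

*Proof of Theorem 1, first part.* Run Algorithm 1 with this oracle, $\delta=1$, and $\gamma=\epsilon/n$. There are at most $\lceil4n^2/\epsilon^2\rceil$ rounds. By Lemma 2 and (2), $W(x)\ge OPT/(4H_n)$ and $\|b(x)\|\le\epsilon$. ∎

### 3.4 Trimming Oracle for Symmetric Weighted Utilities

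**Lemma 4.** *Consider symmetric weighted utilities with proportional sharing. Given $p$ and $\delta\in(0,1]$, we can find, in time polynomial in the input size and $1/\delta$, a deterministic $y$ with $L_p(y)\ge L_p(x)/(1+\delta)$ for every solution $x$. In particular, this is a $(1+\delta)$-oracle.*

*Proof.* Since $L_p$ separates over recipients, it suffices to fix $i$ and maximize, within a factor $1+\delta$,

$$v(S)=\sum_{j\in S}q_{ij}h_{ij}(S)=A(S)\,g_i(D_i(S)),\qquad\text{where }A(S)=\sum_{j\in S}q_{ij}s_{ij}.$$

Let $J=\{j:q_{ij}s_{ij}>0\}$. Deleting the agents outside $J$ removes non-positive terms of $v$ and can only raise the other terms. So some subset of $J$ is optimal.

Let $\lambda=1+\delta/(2n)$, so that $\lambda^n\le e^{\delta/2}\le1+\delta$. Start with the list $\{\emptyset\}$, and do the following for each $j\in J$ in turn:

1. For every listed set $S$, add $S\cup\{j\}$ to the list.
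2. Among non-empty listed sets with the same value of $\lfloor\log_\lambda D_i(S)\rfloor$, keep only one with the largest $A(S)$.

Return the listed set with the largest $v$. The list always has $O\big(1+\frac n\delta\log\frac{ns_{\max}}{s_{\min}}\big)$ members, where $s_{\max}$ and $s_{\min}$ are the extreme sizes in $J$. So the running time is polynomial.

Step 2 replaces a set by one whose $A$ is no smaller and whose $D_i$ is at most $\lambda$ times as large. By induction on $m$, after $m$ agents are processed, every subset $R$ of them has a listed set $S$ with $A(S)\ge A(R)$ and $D_i(S)\le\lambda^mD_i(R)$. Apply this at the end to an optimal $R\subseteq J$. We may assume $R\ne\emptyset$, since $\emptyset$ is always listed. As $g_i$ is non-increasing and $f_i$ is non-decreasing,

$$v(S)\ge A(R)\,\frac{f_i(\lambda^nD_i(R))}{\lambda^nD_i(R)}\ge\frac{v(R)}{\lambda^n}\ge\frac{v(R)}{1+\delta}.$$

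The last claim of the lemma holds because $L_p(x)=OPT$ for an optimal balanced $x$. ∎

*Proof of Theorem 1, second part.* Run Algorithm 1 with this oracle, $\delta=\epsilon/3$, and $\gamma=\epsilon/n$. By Lemma 2 and (2), $W(x)\ge OPT/(1+\delta)^2\ge OPT/(1+\epsilon)$ and $\|b(x)\|\le\epsilon$. ∎

## 4 Exact and Relaxed Balance

The proof of Theorem 1 is complete. The two supplements below use the flow decomposition theorem [1, Theorem 3.5]. It states that a non-negative flow with imbalance vector $b$ can be written, in polynomial time, as a non-negative combination of simple directed cycles and paths, where the paths with an endpoint at $i$ have total coefficient $|b_i|$.

### 4.1 Exact Balance

**Theorem 5.** *Theorem 1 holds with "balanced" in place of "$\epsilon$-balanced."*

*Proof.* Run Algorithm 1 with $\delta=\epsilon/7$ and $\gamma=\delta/n^2$, and discard the paths in a decomposition of $F(x)$. Each path has fewer than $n$ arcs, and their total coefficient is $\|b(x)\|_1/2\le n\gamma W(x)/2$. This leaves a circulation $G\le F(x)$ with total flow at least $(1-\delta/2)W(x)\ge W(x)/(1+\delta)$.

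We now build a solution whose flow is exactly $G$. Fix $i$, and lay out the sets $S$ in its distribution as consecutive intervals of length $x_{iS}$ in $[0,1]$. Sweep from time $0$ to time $1$. At each moment, give $i$ the scheduled set minus the donors retired so far, and let each donor in this reduced set accumulate credit at the rate of its share. Retire $j$ as soon as its credit reaches $G_{ij}$.

By cross-monotonicity, a donor that never retired would accumulate at least $F_{ij}(x)\ge G_{ij}$, which is impossible. So every donor ends with exactly $G_{ij}$. The new distribution for $i$ is that of the set received at a uniformly random time. The sweep adds fewer than $n$ breakpoints. They solve a triangular linear system, so they have polynomial bit length.

The resulting solution is balanced and has ratio $(1+\delta)^2\alpha$. Since $(1+\delta)^3\le1+\epsilon$, both guarantees follow. ∎

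### 4.2 The Relaxed Optimum

The analysis in [4] passes through $OPT_\epsilon$, the largest welfare of an $\epsilon$-balanced solution, under the normalization $\max_iu_i(X\setminus\{i\})=1$. As observed there, $OPT_\epsilon\ge\epsilon$: give a maximizing agent all the data with probability $\epsilon$. Our oracles serve this benchmark unchanged.

**Theorem 6.** *Under this normalization, Theorem 1 holds with $OPT_\epsilon$ in place of $OPT$.*

*Proof.* Let $\delta=\epsilon/6$. We claim that both oracles satisfy

$$L_p(y)\ge OPT_\epsilon/\alpha-\epsilon\|p\|_1.\tag{4}$$

For the trimming oracle, apply Lemma 4 to an optimal $\epsilon$-balanced $x$, which has $L_p(x)\ge OPT_\epsilon-\epsilon\|p\|_1$. For the threshold oracle, the proof of (3) shows that a simple path $P$ from $a$ to $c$ has $\sum_k|P\cap E_k|\ge|P|-2|p_a|-2|p_c|$. Decomposing the flow of the same $x$, the chain of inequalities in Lemma 3 gives $OPT_\epsilon-2\epsilon\|p\|_1\le2H_nL_p(y)$. This implies (4).

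Now start from $p^1=0$ and update $p^{t+1}=p^t-\eta d^t$, where $d^t=b(y^t)+\epsilon\,\mathrm{sign}(p^t)$ and $\eta=\delta\epsilon/(3\alpha n^2)$. By (4), $-p^t\cdot d^t\le W(y^t)-OPT_\epsilon/\alpha$. By (2), $\|d^t\|^2\le6n^2$. Let $\bar y$ and $\bar d$ be the averages over $T$ rounds. Telescoping as in Lemma 2, and using $\epsilon\le OPT_\epsilon$, gives

$$\frac{\eta T}2\|\bar d\|^2\le W(\bar y)-\frac{OPT_\epsilon}\alpha+3\eta n^2\le W(\bar y)-(1-\delta)\frac{OPT_\epsilon}\alpha.$$

So $W(\bar y)\ge(1-\delta)OPT_\epsilon/\alpha$. The right side is at most $n$, so $T=\lceil2n/(\eta\delta^2\epsilon^2)\rceil$ gives $\|\bar d\|\le\delta\epsilon$. Hence $\bar y$ is $(1+\delta)\epsilon$-balanced.

Use $\bar y$ with probability $1/(1+\delta)$, and the empty solution otherwise. The result is $\epsilon$-balanced and has ratio $\alpha(1+\delta)/(1-\delta)$. Since $(1+\delta)^2/(1-\delta)\le1+\epsilon$, both guarantees follow. ∎

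## 5 Conclusion

The logarithm in Theorem 1 comes from the length of trading cycles and does not depend on the numerical range of the utilities. Two questions remain. First, we do not settle whether Shapley value sharing admits a constant approximation, as asked in [4]. Second, our exact balance result uses exact shares, and it would be useful to know how much of it survives when shares are estimated by sampling.
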